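\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Matrix algebras and non-semigroup gradings]{Matrix algebras, graded pairs and non-semigroup gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the full matrix algebra $M_n(k)$ has a grading which is not a
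semigroup grading if and only if $n\geq 3$. This answers a question of
Zusmanovich. More generally, we find all simple algebras with a minimal
one-sided ideal, and all split semisimple algebras, on which every grading is a
semigroup grading. In the simple case the proof rests on a classification of
gradings by arbitrary sets in terms of dual pairs of graded modules. We also
prove that no algorithm decides whether a grading on a matrix algebra is a
semigroup grading, and that the least dimension of an associative algebra with
a non-semigroup grading is four.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Gradings are a basic tool in the structure theory of rings and of Lie algebras,
see \cite{ek}, \cite{nvo}. The degrees are usually taken in a group, but the
notion makes sense when no structure is prescribed on them. This paper is
concerned with the structure that the algebra itself forces on the degrees.

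Let $A$ be an algebra over a field $k$. A grading on $A$ is a decomposition
$A=\bigoplus_{s\in S}A_s$ into non-zero subspaces such that each product
$A_sA_t$ is either zero or contained in a component, which is then denoted by
$A_{s*t}$. Thus $*$ is a partial operation on the set $S$. The grading is a
semigroup grading (a group grading) if there is an injective map from $S$ to a
semigroup (a group) which preserves all defined products. Patera and Zassenhaus
asserted in \cite{pz} that every grading on a Lie algebra is a semigroup
grading. Elduque gave a counterexample in \cite{e1}, showed in \cite{e2} that
the least dimension of a counterexample is four, and found non-group gradings
on simple Lie algebras in \cite{e3}. Zusmanovich \cite{z} constructed a
non-semigroup grading on an associative algebra; his algebra has dimension six
and is not semisimple. He asked whether every grading on a full matrix algebra
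is a semigroup grading. He also asked for the least dimension of an associative
example, and whether arbitrary gradings pass from Lie algebras to their
enveloping algebras. We know of no earlier answer to these questions.

Much is known about gradings on matrix algebras when the degrees are assumed to
multiply associatively. Group gradings were studied in \cite{dinr}, and
described over algebraically closed fields in \cite{bsz} and \cite{bz}; for
algebras with minimal one-sided ideals see \cite{bbk}. The gradings by finite
semigroups in which the matrix units are homogeneous were found in \cite{dkw}.
Finite dimensional graded-simple algebras were classified in \cite{gjj} for
finite semigroups with trivial maximal subgroups. Our aim is to remove the
assumption on the degrees, and to answer the questions of \cite{z}.

In Section \ref{secpairs} we construct gradings from a dual pair of graded
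modules over a graded division algebra, together with an equivalence relation
on the pairs of degrees. We prove in Section \ref{secclass} that each grading
on a simple algebra with a minimal one-sided ideal is obtained in this way,
from data which are unique up to isomorphism. The construction is modelled on
Jacobson's description of such algebras by dual vector spaces \cite{j}, on its
group graded version in \cite{bbk}, and on the Rees matrix semigroups and Munn
algebras of \cite{cp}. It follows that any such grading can be refined to a
semigroup grading.

The grading itself need not be a semigroup grading. We show in Section
\ref{secsimple} that a simple algebra with a minimal one-sided ideal has only
semigroup gradings if and only if it is isomorphic to $\Delta$ or to
$M_2(\Delta)$ for a division algebra $\Delta$. In particular $M_n(k)$ has a
non-semigroup grading exactly when $n\geq 3$. The counterexample is elementary,
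while the positive result uses the classification, HNN extensions and
amalgamated products of groups. In Section \ref{secundec} we prove that the
semigroup gradings cannot be recognized by an algorithm, even among the
gradings on matrix algebras in which all matrix units are homogeneous.

Section \ref{secsmall} deals with algebras which are not simple. We prove that
the only split semisimple algebras having only semigroup gradings are $M_2(k)$
and $k^r$ with $r\leq 5$. We also show that the least dimension of an
associative algebra with a non-semigroup grading is four, and that a grading on
a Lie algebra need not extend to its universal or restricted enveloping
algebra.

The field $k$ is arbitrary. Except in Example \ref{exlie}, algebras are
associative, and they need not have an identity. An \emph{equivalence} of
graded algebras is an algebra isomorphism which maps components onto
components. A grading \emph{refines} another one if each component of the first
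lies in a component of the second, and it is \emph{fine} if it has no proper
refinement.

Products of homogeneous elements are homogeneous (possibly zero), and a
subspace spanned by homogeneous elements is the direct sum of its intersections
with the components. Hence $Aa$, $aA$ and $aAb$ are graded subspaces for
homogeneous $a,b$. If $A_sA_tA_u\neq 0$, then $(s*t)*u=s*(t*u)$.

\begin{remark}\label{strong}
Suppose that $A_sA_t=A_{s*t}$ whenever $s*t$ is defined. Then the components
and the zero subspace form a semigroup under multiplication of subspaces, so
the grading is a semigroup grading. This applies when all components are
one-dimensional.
\end{remark}

\section{Graded pairs and associated gradings}\label{secpairs}

By a \emph{graded division algebra} we mean a non-zero graded algebra with
identity in which every non-zero homogeneous element is invertible. For such
algebras nothing is gained by allowing arbitrary sets of degrees.

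\begin{lemma}\label{division}
Let $D=\bigoplus_{t\in T}D_t$ be a graded division algebra. Then $(T,*)$ is a
group, the identity of $D$ lies in $D_1$, and the inverse of a non-zero
homogeneous element is homogeneous.
\end{lemma}

\begin{proof}
Products of non-zero homogeneous elements are non-zero, so $*$ is everywhere
defined and associative. If $0\neq d\in D_t$, then $dD=D=Dd$, hence
$t*T=T=T*t$. A semigroup with this property is a group. The other two
assertions hold in any group graded algebra with identity, for homogeneous
invertible elements, see \cite[Section 1.1]{nvo}.
\end{proof}

In particular $D_1$ is a division algebra, and $D_t=D_1d=dD_1$ for any non-zero
$d\in D_t$.

\begin{definition}\label{defpair}
Let $D=\bigoplus_{t\in T}D_t$ be a graded division algebra. A graded pair $\cP$
over $D$ consists of a non-zero right $D$-module $V$, a left $D$-module $W$, a
non-degenerate $D$-bilinear form $\form{\ }{\ }:W\times V\ra D$, and
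decompositions $V=\bigoplus_{x\in X}V_x$, $W=\bigoplus_{y\in Y}W_y$ into
non-zero subspaces, such that:\\
{\rm (1)} $T$ acts freely on $X$ from the right and on $Y$ from the left, with
$V_xD_t\subseteq V_{xt}$ and $D_tW_y\subseteq W_{ty}$;\\
{\rm (2)} each subspace $\form{W_y}{V_x}$ is either zero or contained in a
component of $D$.\\
If $\form{W_y}{V_x}\neq 0$, we denote the degree of that component by $p(y,x)$.
Otherwise $p(y,x)$ is undefined.
\end{definition}

We have $V_{xt}=V_xd$ for any non-zero $d\in D_t$. Choose a representative $x$
of each orbit in $X$, and a basis of $V_x$ over $D_1$. Since $T$ acts freely,
the union of these bases is a basis of $V$ over $D$. We call it a homogeneous
basis. Every non-zero homogeneous element of $V$ belongs to such a basis, and
the same statements hold for $W$. If $v\in V$ is non-zero and homogeneous,
there is a homogeneous $w\in W$ with $\form{w}{v}\neq 0$. Multiplying $w$ by
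$\form{w}{v}^{-1}$, we can arrange that $\form{w}{v}=1$. Again the roles of $V$
and $W$ can be exchanged.

Let $A(\cP)=V\otimes_DW$, with the associative multiplication
$$(v\otimes w)(v'\otimes w')=v\form{w}{v'}\otimes w'.$$
This algebra acts on $V$ by $(v\otimes w)v'=v\form{w}{v'}$. Let $Z$ be the
quotient of $X\times Y$ in which $(xt,y)$ is identified with $(x,ty)$ for all
$t\in T$, and write $[x,y]$ for the class of $(x,y)$. The span of the elements
$v\otimes w$ with $v\in V_x$ and $w\in W_y$ depends only on $z=[x,y]$; we
denote it by $A(\cP)_z$.

\begin{proposition}\label{standard}
The decomposition $A(\cP)=\bigoplus_{z\in Z}A(\cP)_z$ is a semigroup grading.
The product of the degrees $[x,y]$ and $[x',y']$ is defined if and only if
$p(y,x')$ is defined, and then
\begin{equation}\label{product}
[x,y]*[x',y']=[xp(y,x'),y'].
\end{equation}
\end{proposition}

\begin{proof}
Choose orbit representatives and corresponding homogeneous bases $B$ of $V$ and
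$C$ of $W$. Then $A(\cP)$ is the direct sum of the non-zero subspaces
$bD_t\otimes c$, where $b\in B$, $t\in T$, $c\in C$. Each $z\in Z$ is uniquely
of the form $[xt,y]$ with $x,y$ among the representatives, and $A(\cP)_z$ is
the sum of the $bD_t\otimes c$ with $b\in V_x$ and $c\in W_y$. This gives the
direct sum decomposition.

If $\form{W_y}{V_{x'}}$ is non-zero, it is the whole of $D_{p(y,x')}$, since it
is stable under multiplication by $D_1$. Thus the product of the components of
degrees $[x,y]$ and $[x',y']$ is zero when $p(y,x')$ is undefined, and it is
equal to the component of degree $[xp(y,x'),y']$ otherwise. Now Remark
\ref{strong} applies.
\end{proof}

\begin{definition}
An equivalence relation $\sim$ on $Z$ is admissible if the following hold.\\
{\rm (A1)} If $z_1\sim z_1'$, $z_2\sim z_2'$, and both $z_1*z_2$ and
$z_1'*z_2'$ are defined, then $z_1*z_2\sim z_1'*z_2'$.\\
{\rm (A2)} $[x,y]\sim [x',y]$ implies $x=x'$, and $[x,y]\sim [x,y']$ implies
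$y=y'$.
\end{definition}

Equality is admissible, because the actions of $T$ are free. By (A1), the sums
of the $A(\cP)_z$ over the classes of an admissible relation are the components
of a grading on $A(\cP)$. We denote this grading by $\Gamma(\cP,\sim)$.

\begin{proposition}\label{simple}
Assume that $D$ is simple Artinian as an ungraded algebra. Then $A(\cP)$ is a
simple algebra with a minimal left ideal. It has an identity if and only if $V$
has finite rank $m$ over $D$. In this case $W$ has rank $m$ and
$A(\cP)\simeq M_m(D)$.
\end{proposition}

\begin{proof}
Write $A=A(\cP)$. Let $a=\sum_{b\in B}b\otimes w_b$ be a non-zero element of an
ideal $I$, where $B$ is a basis of $V$. By non-degeneracy there is $v\in V$
with $av\neq 0$, and then there is $w\in W$ with $\form{w}{av}\neq 0$. For all
$v',w'$ we have
$$(v'\otimes w)\,a\,(v\otimes w')=v'\form{w}{av}\otimes w'.$$
Hence the ideal $\{d\in D\mid Vd\otimes W\subseteq I\}$ of $D$ is non-zero. It
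follows that $I=A$.

Take homogeneous $v_0,w_0$ with $\form{w_0}{v_0}=1$. Then $f=v_0\otimes w_0$ is
an idempotent, and $d\mapsto v_0d\otimes w_0$ is an isomorphism $D\ra fAf$. If
$f'$ is the image of a primitive idempotent of $D$, then $f'Af'$ is a division
algebra. Since $A$ is simple, $Af'$ is a minimal left ideal.

We have $AV=V$, so an identity $\sum_i v_i\otimes w_i$ of $A$ acts as the
identity on $V$, and then the finitely many $v_i$ generate $V$. Conversely, let
$V$ have finite rank $m$. The form embeds $W$ in $\Hom_D(V,D)$. Comparing
lengths, we see that $W$ has rank $m'\leq m$, and by symmetry $m'=m$. Thus the
embedding is onto, and $A\simeq \End_D(V)\simeq M_m(D)$.
\end{proof}

\section{Classification of gradings on simple algebras}\label{secclass}

In this section $A=\bigoplus_{s\in S}A_s$ is a grading on a simple algebra with
a minimal one-sided ideal. By the structure theorem \cite[Chapter IV]{j}, we
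may regard $A$ as a dense algebra of linear transformations of finite rank of a
vector space $U$ over a division algebra $\Delta$. For a non-zero idempotent
$e\in A$, density shows that restriction is an isomorphism
$eAe\ra \End_\Delta(\im e)$; in particular $eAe$ is simple Artinian. We will
often use that $aAb\neq 0$ for non-zero $a,b\in A$.

We call a homogeneous idempotent $e$ \emph{minimal} if $eAe$ is a graded
division algebra. To find one we use elements of least rank, as is customary
for irreducible semigroups of matrices.

\begin{proposition}\label{idempotent}
$A$ contains a minimal homogeneous idempotent.
\end{proposition}

\begin{proof}
Let $c$ be a non-zero homogeneous element of least rank $r$, and let
$U_0=\im c$. There is a homogeneous $h$ with $chc\neq 0$. Put $a=ch$. The
elements $a$ and $ac$ are non-zero and homogeneous, and their images lie in
$U_0$, so both images are equal to $U_0$. Thus $a$ restricts to an automorphism
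$a_0$ of $U_0$, and $U=U_0\oplus\Ker a$.

By density some $b\in A$ acts on $U_0$ as $a_0^{-2}$. Then $e=aba$ is the
projection onto $U_0$ along $\Ker a$. Since $a=ea=ae$ and $e\in aAa$, we have
$eAe=aAa$, and this is a graded subalgebra. Its non-zero homogeneous elements
have rank $r$, so they are invertible in $eAe\simeq\End_\Delta(U_0)$. By Lemma
\ref{division} its identity $e$ is homogeneous.
\end{proof}

\begin{proposition}\label{extract}
Let $e$ be a minimal homogeneous idempotent. Then $V=Ae$ and $W=eA$, with the
decompositions induced from $A$ and the form $\form{w}{v}=wv$, make up a graded
pair $\cP_e$ over $D=eAe$. There is an admissible relation $\sim_e$ such that
the multiplication map $\mu:V\otimes_DW\ra A$ is an equivalence between
$\Gamma(\cP_e,\sim_e)$ and the given grading.
\end{proposition}

\begin{proof}
Let $T$, $X$, $Y$ be the sets of degrees of the non-zero homogeneous elements
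of $D$, $V$, $W$. If $0\neq v\in V_x$ and $0\neq d\in D_t$, then $vd\neq 0$,
because $vdd^{-1}=ve=v$. It follows that $xt=x*t$ defines a right action of the
group $T$ on $X$. Similarly $T$ acts on $Y$ from the left. The form is
non-degenerate, since $eAv\neq 0$ and $wAe\neq 0$ for non-zero $v$ and $w$, and
it clearly satisfies condition (2) of Definition \ref{defpair}.

Suppose that $xt=x$. Take $v,d$ as above, and a homogeneous $w\in W$ with
$wv\neq 0$. Since $v$ and $vd$ have the same degree, so do the non-zero
elements $wv$ and $(wv)d$ of $D$. Therefore $t=1$. Thus the action on $X$ is
free, and by symmetry so is the action on $Y$.

The map $\mu$ is an algebra morphism, and it is onto because $AeA=A$. Let $B$
be a basis of $V$ over $D$, and assume that $\sum_{b\in B}bw_b=0$. Then
$\sum_b b(w_bv)=0$ for every $v\in V$, so $w_bV=0$ and $w_b=0$ for all $b$.
Hence $\mu$ is bijective.

Now $\mu$ maps the component of degree $[x,y]$ into $A_{x*y}$. Define
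$[x,y]\sim_e[x',y']$ if $x*y=x'*y'$. Then each $A_s$ is the image of the sum of
the components in one class, and (A1) holds because the $A_s$ form a grading.
To check (A2), assume that $x*y=x'*y$. Take non-zero $v\in V_x$,
$v'\in V_{x'}$, $w\in W_y$, and a homogeneous $u\in V$ with $wu=e$. The
elements $vw$ and $v'w$ have the same degree, hence so do $v=vwu$ and
$v'=v'wu$. Thus $x=x'$. The other half of (A2) is symmetric.
\end{proof}

Let $\cP$ and $\cP'$ be graded pairs over $D$ and $D'$, with admissible
relations $\sim$ and $\sim'$. An \emph{isomorphism}
$(\cP,\sim)\ra(\cP',\sim')$ consists of an equivalence $\varphi_0:D\ra D'$ and
of $\varphi_0$-semilinear bijections $\varphi_1:V\ra V'$, $\varphi_2:W\ra W'$
which map components onto components, such that
$\form{\varphi_2(w)}{\varphi_1(v)}=\varphi_0(\form{w}{v})$ and the induced
bijection $Z\ra Z'$ carries $\sim$ to $\sim'$.

\begin{theorem}\label{classification}
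The gradings on simple algebras with a minimal one-sided ideal are, up to
equivalence, the gradings $\Gamma(\cP,\sim)$, where $\cP$ is a graded pair over
a simple Artinian graded division algebra and $\sim$ is admissible. Two such
gradings $\Gamma(\cP,\sim)$ and $\Gamma(\cP',\sim')$ are equivalent if and only
if $(\cP,\sim)$ and $(\cP',\sim')$ are isomorphic.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{simple}, \ref{idempotent}
and \ref{extract}. An isomorphism of the data gives the equivalence
$\varphi_1\otimes\varphi_2$. For the converse it is enough to prove two facts:
$(\cP,\sim)$ is isomorphic to $(\cP_f,\sim_f)$ for some minimal homogeneous
idempotent $f$ of $\Gamma(\cP,\sim)$, and the isomorphism type of
$(\cP_e,\sim_e)$ does not depend on $e$.

Let $A=A(\cP)$ be graded by $\Gamma(\cP,\sim)$. Take homogeneous $v_0,w_0$ with
$\form{w_0}{v_0}=1$, and let $f=v_0\otimes w_0$. The maps
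$$d\mapsto v_0d\otimes w_0,\qquad v\mapsto v\otimes w_0,\qquad
w\mapsto v_0\otimes w$$
are bijections from $D$, $V$, $W$ to $fAf$, $Af$, $fA$, compatible with the
products and the forms. By (A2) they send distinct components into distinct
components, hence they map components onto components. In particular $f$ is
minimal. Since $(v\otimes w_0)(v_0\otimes w)=v\otimes w$, the relation $\sim$
corresponds to $\sim_f$.

Now let $e$ and $f$ be any two minimal homogeneous idempotents. Choose a
non-zero homogeneous $a\in eAf$. As $a(fAe)=aAe\neq 0$, there is a homogeneous
$b\in fAe$ with $ab\neq 0$. Replacing $b$ by $b(ab)^{-1}$, we get $ab=e$. Then
$ba$ is a non-zero homogeneous idempotent of $fAf$, so $ba=f$. The maps
$$d\mapsto bda,\qquad v\mapsto va,\qquad w\mapsto bw$$
from $eAe$, $Ae$, $eA$ to $fAf$, $Af$, $fA$ send components into components,
and they have inverses of the same form. They are compatible with the products
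and the forms, and $(va)(bw)=vw$. Therefore they define an isomorphism
$(\cP_e,\sim_e)\ra(\cP_f,\sim_f)$.
\end{proof}

The grading of Proposition \ref{standard} refines $\Gamma(\cP,\sim)$, so we
obtain the following.

\begin{corollary}\label{fine}
Any grading on a simple algebra with a minimal one-sided ideal can be refined
to a semigroup grading. In particular every fine grading on $M_n(k)$ is a
semigroup grading.
\end{corollary}

\begin{example}
Let $A=M_n(\Delta)$ be graded by a semigroup $\Sigma$. Then $T$ is a subgroup
of $\Sigma$. Choose homogeneous bases $v_1,\ldots,v_m$ of $V$ and
$w_1,\ldots,w_m$ of $W$, of degrees $x_i,y_j\in\Sigma$. The matrix $P$ whose
$(j,i)$-entry is $w_jv_i$ is invertible, since it represents the isomorphism
$W\ra\Hom_D(V,D)$. The map $(d_{ij})\mapsto\sum v_id_{ij}w_j$ identifies $A$
with the Munn algebra $M_m(D)$ with product $M\circ M'=MPM'$, and an element of
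$D_t$ placed in position $(i,j)$ has degree $x_ity_j$. Conversely, this rule
defines a $\Sigma$-grading whenever the $(j,i)$-entry of $P$ is zero or
homogeneous of degree $y_jx_i$ for all $i,j$. If $\Sigma$ is a group, the basis
dual to $v_1,\ldots,v_m$ is homogeneous, so $P$ can be taken to be the identity
matrix. This is the known form of group gradings, see \cite{bsz}, \cite{bz},
\cite{ek}.
\end{example}

\section{Simple algebras with only semigroup gradings}\label{secsimple}

The following was asked in \cite[Question 3]{z}.

\medskip
{\bf Question.} {\it Must a grading on a full matrix algebra be a semigroup
grading?}
\medskip

By Theorem \ref{classification} and Proposition \ref{standard}, an obstruction
can only come from the relation $\sim$. Such an obstruction already occurs for
three orbits.

\begin{example}\label{exthree}
Let $\cP$ be a graded pair with $T=\{1\}$ and $X=Y=\{1,2,3\}$, such that
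$p(j,i)$ is defined exactly when $i=j$. The basic case is $A(\cP)=M_3(k)$, with
$A(\cP)_{[i,j]}=ke_{ij}$. The defined products are $[i,j]*[j,l]=[i,l]$. Let two
positions be equivalent when they carry the same letter in the array
$$\left(\begin{array}{ccc}
\varepsilon&a&c\\ u&\varepsilon&a\\ d&v&\varepsilon
\end{array}\right).$$
No letter is repeated in a row or in a column. This gives (A2), and it also
gives (A1) when one of the two classes is a singleton. Multiplication by a
diagonal position changes nothing, and the only defined product inside the
class $a$ is $[1,2]*[2,3]$. Hence the relation is admissible.

In the resulting grading we have $u*a=\varepsilon=a*v$, $u*\varepsilon=u$ and
$\varepsilon*v=v$. In a semigroup these relations imply
$$u=u\varepsilon=u(av)=(ua)v=\varepsilon v=v.$$
As $u$ and $v$ are distinct degrees, this is not a semigroup grading.
\end{example}

We now show that there is no obstruction in rank two.

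\begin{lemma}\label{torsion}
If a graded division algebra $D$ is simple Artinian, then every element of its
group of degrees $T$ has finite order.
\end{lemma}

\begin{proof}
Suppose that $t\in T$ has infinite order, and let $0\neq d\in D_t$. Let
$u\in D$ have a non-zero component of degree $s$. Let $i$ and $j$ be the least
and the greatest integer $l$ such that the component of $u$ of degree $t^ls$ is
non-zero. Then $(1-d)u$ has non-zero components of degrees $t^is$ and
$t^{j+1}s$, so it is neither $0$ nor $1$. Thus left multiplication by $1-d$ is
an injective endomorphism of the right module $D$ which is not surjective. This
is impossible for a module of finite length.
\end{proof}

\begin{proposition}\label{ranktwo}
Let $\cP$ be a graded pair over a simple Artinian graded division algebra $D$,
with $V$ of rank at most $2$. If $\sim$ is an admissible relation other than
equality, then $\Gamma(\cP,\sim)$ is a group grading.
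\end{proposition}

\begin{proof}
Let $[x,y]$ and $[x',y']$ be any two distinct equivalent elements of $Z$. If
$x'=xt$, then $[x',y']=[x,ty']$, so $y=ty'$ by (A2), and the two elements are
equal. Therefore $x$ and $x'$ lie in different orbits, and similarly so do $y$
and $y'$. Thus $V$ and $W$ have rank $2$, and they have bases $v_1\in V_x$,
$v_2\in V_{x'}$ and $w_1\in W_y$, $w_2\in W_{y'}$.

There is no $y_0\in Y$ for which both $p(y_0,x)$ and $p(y_0,x')$ are defined.
Otherwise, multiplying on the left by $[x,y_0]$ and using (A1), we would get
$$[xp(y_0,x),y]\sim[xp(y_0,x'),y'].$$
These elements are distinct and their first entries lie in one orbit, contrary
to what we just proved. So each $w_j$ is orthogonal to one of $v_1,v_2$. As the
form is non-degenerate, we can renumber the $w_j$ and multiply them by
homogeneous units so that $\form{w_j}{v_i}=\delta_{ij}$.

Let $x_i$ and $y_j$ be the degrees of $v_i$ and $w_j$. Every element of $Z$ is
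uniquely of the form $t_{ij}=[x_it,y_j]$ with $t\in T$, and the defined
products are
$$t_{ij}*t'_{jl}=(tt')_{il}.$$
By the first paragraph, a class of $\sim$ with more than one element is of the
form $\{t_{11},t'_{22}\}$ or $\{t_{12},t'_{21}\}$. If there is a class
$\{t_{12},t'_{21}\}$, we replace $v_2,w_2$ by $v_2d^{-1},dw_2$, where
$0\neq d\in D_t$. After this change there is a class of the form
$\{1_{12},c_{21}\}$.

Let $H$ be the set of all $h\in T$ such that $h_{11}\sim h'_{22}$ for some
$h'$, and put $\theta(h)=h'$. The map $\theta:H\ra T$ is well defined and
injective. By (A1), $H$ is closed under multiplication and $\theta$ is
multiplicative. By Lemma \ref{torsion}, $H$ is empty or a subgroup of $T$.

For a group $G$ containing $T$ and an element $g\in G$, define $\lambda:Z\ra G$
by
$$\lambda(t_{11})=t,\quad \lambda(t_{12})=tg,\quad
\lambda(t_{21})=g^{-1}t,\quad \lambda(t_{22})=g^{-1}tg.$$
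This map preserves the defined products. It is enough to choose $G$ and $g$ so
that its fibres are the classes of $\sim$. If $g\notin T$, then $\lambda$
separates any two distinct elements $t_{ij}$, $t'_{i'j'}$ with $i=i'$ or
$j=j'$. So we need $g\notin T$ and, for all $t,t'\in T$,
\begin{equation}\label{goal}
gtg^{-1}=t'\iff t_{11}\sim t'_{22},\qquad\quad
gtg=t'\iff t_{12}\sim t'_{21}.
\end{equation}

Assume first that there is no class $\{t_{12},t'_{21}\}$. Then $H$ is not
empty. Let $G$ be the HNN extension
$$G=\langle\, T,g\mid ghg^{-1}=\theta(h)\ \mbox{ for } h\in H\,\rangle.$$
By Britton's lemma \cite[Chapter IV]{ls}, $T$ embeds in $G$, and
$gtg^{-1}\in T$ only if $t\in H$. The exponent sum of $g$ shows that neither
$g$ nor any $gtg$ lies in $T$. Thus (\ref{goal}) holds.

Now assume that $1_{12}\sim c_{21}$. We apply (A1) four times.
\begin{itemize}
\item Multiplying $1_{12}\sim c_{21}$ by $c_{21}\sim 1_{12}$ gives
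$c_{11}\sim c_{22}$. So $H$ is a subgroup, $c\in H$ and $\theta(c)=c$.
\item For $h\in H$, multiplying $h_{11}\sim\theta(h)_{22}$ by
$1_{12}\sim c_{21}$ gives $h_{12}\sim(\theta(h)c)_{21}$.
\item If $t_{12}\sim t'_{21}$, then multiplying by $c_{21}\sim 1_{12}$ gives
$(tc)_{11}\sim t'_{22}$. So $t\in H$ and $t'=\theta(t)c$.
\item For $h\in H$, multiplying $1_{12}\sim c_{21}$ by
$\theta(h)_{22}\sim h_{11}$ gives $\theta(h)_{12}\sim(ch)_{21}$. By the
previous item, $\theta(h)\in H$ and $\theta^2(h)=chc^{-1}$.
\end{itemize}
Thus $t_{12}\sim t'_{21}$ if and only if $t\in H$ and $t'=\theta(t)c$.
Moreover, $\theta$ is an automorphism of $H$ which fixes $c$ and whose square
is conjugation by $c$. These are the conditions for the existence of a group
$K=H\cup Hg$, containing $H$ with index $2$, in which $ghg^{-1}=\theta(h)$ and
$g^2=c$. Let $G=T*_HK$ be the amalgamated product. By the normal form theorem
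\cite[Chapter IV]{ls}, $T$ embeds in $G$, we have $g\notin T$, and
$gtg^{\pm1}\notin T$ for $t\in T\setminus H$. For $t\in H$ we have
$gtg^{-1}=\theta(t)$ and $gtg=\theta(t)c$. Hence (\ref{goal}) holds in this
case too.
\end{proof}

We can now answer the question.

\begin{theorem}\label{main}
Let $A$ be a simple algebra with a minimal one-sided ideal. The following are
equivalent.\\
{\rm (1)} Every grading on $A$ is a semigroup grading.\\
{\rm (2)} $A\simeq\Delta$ or $A\simeq M_2(\Delta)$ for a division algebra
$\Delta$.\\
In particular, $M_n(k)$ has a non-semigroup grading if and only if $n\geq 3$.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) By Theorem \ref{classification}, a grading on $A$ is
equivalent to some $\Gamma(\cP,\sim)$. By Proposition \ref{simple},
$A\simeq M_m(D)$, where $m$ is the rank of $V$, so $m\leq 2$. We apply
Proposition \ref{standard} if $\sim$ is equality, and Proposition \ref{ranktwo}
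otherwise.

(1)$\Rightarrow$(2) Applying Propositions \ref{idempotent} and \ref{extract} to
the grading with a single component, we get $A\simeq V\otimes_DW$ with $D$ a
division algebra. If (2) fails, then $\dim_DV\geq 3$ by Proposition
\ref{simple}. Take linearly independent $v_1,v_2\in V$. By non-degeneracy there
are $w_1,w_2\in W$ with $\form{w_j}{v_i}=\delta_{ij}$. Put $V_i=v_iD$ and
$W_i=Dw_i$ for $i=1,2$. Let $V_3$ be the orthogonal of $W_1+W_2$, and $W_3$ the
orthogonal of $V_1+V_2$. Then $V=V_1\oplus V_2\oplus V_3$ and
$W=W_1\oplus W_2\oplus W_3$. We have $V_3\neq 0$, so $\form{W_3}{V_3}\neq 0$.
This is a graded pair as in Example \ref{exthree}, and therefore (1) fails.
\end{proof}

\section{Good gradings and the word problem}\label{secundec}

The failure in Example \ref{exthree} is easy to detect, since one degree has
different left and right inverses. One might hope for a list of conditions of
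this kind which characterizes the semigroup gradings on matrix algebras. We
show that there is no effective criterion at all.

A \emph{pattern} of size $n$ is an equivalence relation $\pi$ on
$\{1,\ldots,n\}^2$ such that the diagonal is a class, the transpose of any
class is a class, and
$$(i,j)\,\pi\,(i',j')\ \mbox{ and }\ (j,l)\,\pi\,(j',l')\quad\mbox{imply}\quad
(i,l)\,\pi\,(i',l').$$
By the last condition, the spans of the matrix units in the classes of $\pi$
form a grading $\Gamma_\pi$ on $M_n(k)$. It is a good grading, that is, the
matrix units are homogeneous. The identity is homogeneous too, and
transposition permutes the components.

Good group gradings correspond to transitive functions, i.e.\ functions
$\delta$ with values in a group and with $\delta(i,j)\delta(j,l)=\delta(i,l)$,
see \cite{dinr} and \cite[Section 5]{bd}. For patterns the same functions
detect the semigroup gradings.

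\begin{lemma}\label{transitive}
$\Gamma_\pi$ is a semigroup grading if and only if the classes of $\pi$ are the
non-empty fibres of a transitive function with values in a group.
\end{lemma}

\begin{proof}
Such a function makes $\Gamma_\pi$ a group grading. Conversely, embed the
degrees in a semigroup, and let $\delta(i,j)$ be the image of the degree of
$e_{ij}$. Then $\delta(i,j)\delta(j,l)=\delta(i,l)$. The element $\delta(i,i)$
does not depend on $i$, so it is an identity for the subsemigroup generated by
the values of $\delta$. This subsemigroup is a group, as $\delta(j,i)$ is an
inverse of $\delta(i,j)$.
\end{proof}

The next proof adapts the argument of Evans \cite{ev} relating the embedding of
partial algebras to the word problem. Finitely presented groups were encoded in
good gradings, for a different purpose, in \cite{gs}.

\begin{theorem}\label{undecidable}
There is no algorithm which decides, given $n$ and a pattern $\pi$ of size $n$,
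whether $\Gamma_\pi$ is a semigroup grading on $M_n(k)$.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem \cite[Chapter IV]{ls}, there is a finitely
presented group $G$ with unsolvable word problem. Adding letters for the
inverses of the generators, we present $G$ as a monoid by a finite alphabet and
relations $r=1$, where $r$ runs through a finite set $R$ of words.

Given a word $w$, let $\Omega$ be the finite set consisting of the letters and
of all initial segments of the words in $R\cup\{w\}$, including these words and
the empty word $\varnothing$. Call $(n,f,\pi)$ a \emph{model} for $w$ if
$f:\Omega\ra\{1,\ldots,n\}$ is onto, $\pi$ is a pattern of size $n$, and
\begin{itemize}
\item[(a)] $f(r)=f(\varnothing)$ for all $r\in R$, and
$f(w)\neq f(\varnothing)$;
\item[(b)] $(f(u),f(ua))\,\pi\,(f(\varnothing),f(a))$ whenever $a$ is a letter
and $ua\in\Omega$.
\end{itemize}
There are finitely many models, and they can be listed effectively. We claim
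that $w\neq 1$ in $G$ if and only if $\Gamma_\pi$ is a semigroup grading for at
least one model. An algorithm as in the statement would then solve the word
problem in $G$.

Assume that $w\neq 1$. Let $g_1,\ldots,g_n$ be the distinct elements of $G$
represented by words in $\Omega$, and let $f(u)=i$ if $u$ represents $g_i$. Let
the classes of $\pi$ be the fibres of the transitive function
$(i,j)\mapsto g_i^{-1}g_j$. Then $(n,f,\pi)$ is a model and $\Gamma_\pi$ is a
group grading.

Conversely, let $(n,f,\pi)$ be a model with $\Gamma_\pi$ a semigroup grading.
Let $\delta$ be a transitive function as in Lemma \ref{transitive}, with values
in a group $G'$. Let $\psi$ be the morphism from the free monoid to $G'$ with
$\psi(a)=\delta(f(\varnothing),f(a))$ for each letter $a$. Using (b), induction
on length gives $\psi(u)=\delta(f(\varnothing),f(u))$ for all $u\in\Omega$. The
fibre of $\delta$ over $1$ is the diagonal, so (a) gives $\psi(r)=1$ for
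$r\in R$, and $\psi(w)\neq 1$. Hence $\psi$ factors through $G$, and $w\neq 1$
in $G$.
\end{proof}

\section{Semisimple algebras and algebras of small dimension}\label{secsmall}

Our first goal in this section is to extend Theorem \ref{main} to split
semisimple algebras. If $B$ has a non-semigroup grading and $C\neq 0$ is any
algebra, then $B\times C$ has one too, obtained by taking $C$ as an additional
component. Two more examples are needed.

\begin{example}\label{extwo}
Let $A=M_2(k)\times C$, where $C^2\neq 0$. The subspaces
$$A_\varepsilon=ke_{11}\oplus ke_{22},\qquad A_a=ke_{12}\oplus C,\qquad
A_u=ke_{21}$$
form a grading, with $a*a=a$, $a*\varepsilon=a$ and $a*u=\varepsilon$. In a
semigroup we would have $a=a\varepsilon=a(au)=(aa)u=\varepsilon$. So this is
not a semigroup grading.
\end{example}

\begin{example}\label{exsix}
Write $k^6$ as a product of three copies of $k^2$, indexed by
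$j\in\mathbb{Z}/3\mathbb{Z}$. Let $1_j$ be the identity and $f_j$ a primitive
idempotent of the $j$th copy, and put $A_{s_j}=kf_j\oplus k1_{j-1}$. This is a
grading, with $s_j*s_j=s_j$ and $s_j*s_{j+1}=s_{j+1}*s_j=s_j$. In a semigroup
we would have $s_0=s_0(s_1s_2)=(s_0s_1)s_2=s_0s_2=s_2$. So this is not a
semigroup grading.
\end{example}

The next proof uses the strong amalgamation theorem of Hall \cite{h}: if two
inverse semigroups intersect in a common inverse subsemigroup, then their union
embeds in an inverse semigroup in such a way that both multiplications are
preserved.

\begin{proposition}\label{five}
If $r\leq 5$, then every grading on $k^r$ is a semigroup grading.
\end{proposition}

\begin{proof}
Let $k^r=\bigoplus_{s\in S}A_s$ be a grading. Denote by $\supp(s)$ the set of
coordinates which do not vanish identically on $A_s$. The coordinates which do
not vanish on $A_sA_t$ are those in $\supp(s)\cap\supp(t)$. In particular,
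$s*t$ is defined exactly when the two supports meet. For each $i$ the set
$$S_i=\{s\in S\mid i\in\supp(s)\}$$
is a commutative semigroup under $*$, and every defined product is a product in
some $S_i$. Any $a\in k^r$ is a linear combination of $a^2,a^3,\ldots$, so each
$s\in S$ satisfies $s^m=s$ for some $m\geq 2$. Hence all subsemigroups of the
$S_i$ are inverse semigroups. By Remark \ref{strong} we may assume that
$|S|<r$, so $|S|\leq 4$. We may also assume that no $S_i$ is equal to $S$.

Suppose first that $|S_i|\leq 2$ for all $i$. Let $E$ be the set of idempotent
degrees. A defined product of distinct $a,b\in E$ is $a$ or $b$; draw an arrow
$a\ra b$ if it is $a$. If $a\ra b$ and $\dim A_a=1$, then $A_a=A_aA_b$, so
$\supp(a)\subseteq\supp(b)$, and no third support meets $\supp(a)$. An oriented
cycle would therefore pass through at least three degrees, all with components
of dimension at least $2$. As $r\leq 5$, there is no such cycle. So $E$ has a
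linear order for which every defined product is the minimum. If
$g\in S\setminus E$, then any $S_i$ containing $g$ is the group $\{g,g^2\}$ of
order $2$. Let $F$ be the vector space over $\mathbb{Z}/2\mathbb{Z}$ with basis
$S\setminus E$. Sending $a\in E$ to $(a,0)$ and $g\in S\setminus E$ to
$(g^2,g)$ embeds $S$ in the semigroup $(E,\min)\times(F,+)$.

In the remaining case some $M=S_i$ has three elements, $S=M\cup\{d\}$ and
$r=5$. Thus one component $A_e$ has dimension $2$ and the others have dimension
$1$. Call three degrees $x,y,z$ a \emph{hollow triple} if their supports meet
pairwise but have no common point. A hollow triple has the following two
properties.
\begin{itemize}
\item[(i)] If $x*y\neq e$, then $(x*y)*z$ is undefined, and so
$x*y\notin\{x,y,z\}$. Indeed, $A_{x*y}=A_xA_y$ in this case.
\item[(ii)] The degrees $x*y$, $y*z$, $z*x$ are not all equal to $e$. Indeed,
$A_xA_y$, $A_yA_z$, $A_zA_x$ are non-zero and involve disjoint sets of
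coordinates.
\end{itemize}
Let $N$ be the set of all $x\in M$ for which $x*d$ is defined. Any $S_j$
containing $d$ lies in $N\cup\{d\}$.

If $N=M$, then all products are defined, so by (i) and (ii) there is no hollow
triple. Hence any three degrees lie in some $S_j$, and $*$ is associative.

Next assume that $N\cup\{d\}=S_j$ for some $j$; this is automatic if
$|N|\leq 1$. Then every defined product is a product in $M$ or in $S_j$. If $N$
is empty, we adjoin a zero as the value of the undefined products. Otherwise we
apply Hall's theorem to $M$ and $S_j$.

The only other possibility is that $N=\{x,y\}$ and $x,y,d$ is a hollow triple.
Then $\{x,d\}$ and $\{y,d\}$ are among the $S_j$. It follows that $d*d=d$, and
by (i) that $x*d=e=y*d$. Therefore $e=d$, and $S$ embeds in the semigroup
obtained by adjoining $d$ to $M$ as a zero.
\end{proof}

\begin{theorem}\label{semisimple}
Let $A=M_{n_1}(k)\times\cdots\times M_{n_r}(k)$. Then every grading on $A$ is a
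semigroup grading if and only if $A=M_2(k)$, or $A=k^r$ with $r\leq 5$.
\end{theorem}

\begin{proof}
The listed algebras have only semigroup gradings, by Theorem \ref{main} and
Proposition \ref{five}. For any other $A$, either some $n_i\geq 3$, or some
$n_i=2$ and $r\geq 2$, or $k^6$ is a direct factor of $A$. A non-semigroup
grading is then provided by Theorem \ref{main}, Example \ref{extwo} or Example
\ref{exsix}, together with the observation at the beginning of this section.
\end{proof}

The next result answers \cite[Question 2]{z}. The corresponding statement for
Lie algebras was proved in \cite{e2}.

\begin{theorem}\label{four}
The least dimension of an associative $k$-algebra with a non-semigroup grading
is $4$.
\end{theorem}

\begin{proof}
Let $A$ have basis $x,y,u,v$, with $x^2=xy=u$, $yx=v$, and all other products
of basis elements zero. All products of three elements vanish, so $A$ is
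associative. The subspaces $A_a=kx\oplus kv$ and $A_b=ky\oplus ku$ form a
grading with $a*a=a*b=b$ and $b*a=a$. Since $(a*a)*a=a$ and $a*(a*a)=b$, it is
not a semigroup grading.

Now consider a grading on an algebra of dimension at most $3$. The case of one
component is trivial, so by Remark \ref{strong} we may assume that there are
two components, $A_a=kx$ and $A_b=B$. We complete $*$ to an associative
operation on $\{a,b\}$.

Assume that neither $a*a=b$ nor $b*b=a$ holds. Put $aa=a$ and $bb=b$. Then any
values of $ab$ and $ba$ give a semigroup, namely a semilattice or a left or
right zero semigroup.

Assume that $b*b=a$, so $B^2=kx$. Then $xB=B^3=Bx$. Also
$x^2\in(xB)B\subseteq kx$, whichever component contains $xB$. So we can put
$aa=a$ and give $ab$ and $ba$ a common value. The result is a group of order
$2$ or a semigroup with constant product.

Finally assume that $a*a=b$. By the previous paragraph, $b*b$ is $b$ or
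undefined. If $a*b=a$ and $b*a=b$, then $x=xc$ for some $c\in B$, and
$x^2=x(cx)\in xB=kx$, a contradiction. The case $b*a=a$, $a*b=b$ is symmetric.
So we can put $bb=b$ and give $ab$ and $ba$ a common value, and we conclude as
before.
\end{proof}

We end with \cite[Question 1]{z}, which asks whether an arbitrary grading on a
Lie algebra gives rise to a grading on its universal or restricted enveloping
algebra. If the new grading is required to induce the given one, the answer is
negative.

\begin{example}\label{exlie}
Let $L$ be Elduque's Lie algebra from \cite{e2}, with basis $a,u,v,w$, in which
$u,v,w$ commute and
$$[a,u]=u,\qquad [a,v]=w,\qquad [a,w]=v.$$
It is graded by $L_\alpha=ka\oplus ku$, $L_\beta=kv$, $L_\gamma=kw$. In
characteristic $p>2$ it is restricted, with $a^{[p]}=a$ and
$u^{[p]}=v^{[p]}=w^{[p]}=0$. Let $A$ be the universal enveloping algebra of $L$
or, for $p>2$, its restricted enveloping algebra. By the
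Poincar\'e--Birkhoff--Witt theorem, $au$, $av$, $aw$ and $a^2v$ are non-zero in
$A$.

Suppose that $A$ has a grading in which $L_\alpha$, $L_\beta$, $L_\gamma$ lie
in distinct components, of degrees $\alpha,\beta,\gamma$. If $x,y$ and $xy-yx$
are homogeneous, and both $xy$ and $xy-yx$ are non-zero, then $xy$ has the same
degree as $xy-yx$. Hence $\alpha*\alpha=\alpha$, $\alpha*\beta=\gamma$ and
$\alpha*\gamma=\beta$. The non-zero element $a^2v$ then has degree
$(\alpha*\alpha)*\beta=\gamma$, and also degree $\alpha*(\alpha*\beta)=\beta$.
This is a contradiction, so the grading on $L$ does not extend to $A$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bbk} Yu. Bahturin, M. Bre\v{s}ar, M. Kochetov, Group gradings on
finitary simple Lie algebras, Internat. J. Algebra Comput. \textbf{22} (2012),
1250046.

\bibitem{bsz} Yu. A. Bahturin, S. K. Sehgal, M. V. Zaicev, Group gradings on
associative algebras, J. Algebra \textbf{241} (2001), 677--698.

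\bibitem{bz} Yu. A. Bahturin, M. V. Zaicev, Group gradings on matrix algebras,
Canad. Math. Bull. \textbf{45} (2002), 499--508.

\bibitem{bd} F. Be\c{s}leag\u{a}, S. D\u{a}sc\u{a}lescu, Structural matrix
algebras, generalized flags and gradings, arXiv preprint, 2018.

\bibitem{cp} A. H. Clifford, G. B. Preston, The algebraic theory of semigroups,
Vol. I, Math. Surveys \textbf{7}, Amer. Math. Soc., 1961.

\bibitem{dinr} S. D\u{a}sc\u{a}lescu, B. Ion, C. N\u{a}st\u{a}sescu, J. Rios
Montes, Group gradings on full matrix rings, J. Algebra \textbf{220} (1999),
709--728.

\bibitem{dkw} S. D\u{a}sc\u{a}lescu, A. V. Kelarev, L. van Wyk, Semigroup
gradings of full matrix rings, Comm. Algebra \textbf{29} (2001), 5023--5031.

\bibitem{e1} A. Elduque, A Lie grading which is not a semigroup grading, Linear
Algebra Appl. \textbf{418} (2006), 312--314.

\bibitem{e2} A. Elduque, More non-semigroup Lie gradings, Linear Algebra Appl.
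\textbf{431} (2009), 1603--1606.

\bibitem{e3} A. Elduque, Non-group gradings on simple Lie algebras,
arXiv:2107.13791.

\bibitem{ek} A. Elduque, M. Kochetov, Gradings on simple Lie algebras, Math.
Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

\bibitem{ev} T. Evans, Embeddability and the word problem, J. London Math. Soc.
\textbf{28} (1953), 76--80.

\bibitem{gjj} A. Gordienko, G. Janssens, E. Jespers, Semigroup graded algebras
and graded PI-exponent, Israel J. Math. \textbf{220} (2017), 387--452.

\bibitem{gs} A. Gordienko, O. Schnabel, On weak equivalences of gradings,
J. Algebra \textbf{501} (2018), 435--457.

\bibitem{h} T. E. Hall, Free products with amalgamation of inverse semigroups,
J. Algebra \textbf{34} (1975), 375--385.

\bibitem{j} N. Jacobson, Structure of rings, Amer. Math. Soc. Colloq. Publ.
\textbf{37}, revised edition, 1964.

\bibitem{ls} R. C. Lyndon, P. E. Schupp, Combinatorial group theory, Springer,
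1977.

\bibitem{nvo} C. N\u{a}st\u{a}sescu, F. Van Oystaeyen, Methods of graded rings,
Lecture Notes in Math. \textbf{1836}, Springer, 2004.

\bibitem{pz} J. Patera, H. Zassenhaus, On Lie gradings. I, Linear Algebra Appl.
\textbf{112} (1989), 87--159.

\bibitem{z} P. Zusmanovich, Non-semigroup gradings of associative algebras,
Linear Algebra Appl. \textbf{523} (2017), 52--58; arXiv:1609.03924.

\end{thebibliography}
\end{document}
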